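\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\dist{\operatorname{dist}}
\def\dom{\operatorname{dom}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of partial-isometric crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the partial-isometric crossed product $L^\infty(M)\times_\alpha\Gamma^+$ of a free ergodic action of a countable subgroup $\Gamma$ of $\R$ is a complete invariant: the $C^*$-algebra alone determines the ordered group and the conjugacy class of the action. We deduce this from a superrigidity theorem for \'etale equivalence relations. The same theorem shows that, for every free action of every countable group $G$, the $C^*$-algebra $L^\infty(M)\rtimes_rG$ determines the action up to bounded stable orbit equivalence, and that $L^\infty(M)\rtimes\Z$ determines an aperiodic ergodic transformation up to conjugacy and inversion. In each case the competing system may be any free action on any compact Hausdorff space.
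\end{abstract}

\maketitle

\section{Introduction}

In \cite{lr}, Lindiarni and Raeburn attached a $C^*$-algebra $A\times_\alpha\Gamma^+$ to each action $\alpha$ of the positive cone of a totally ordered abelian group $\Gamma$ by endomorphisms of a $C^*$-algebra $A$. This \emph{partial-isometric crossed product} is the Toeplitz algebra of a product system in the sense of Fowler \cite{f}. Its advantage over the isometric crossed product is that it loses no information: $A$ always embeds, and $\alpha$ can be read off from the generators. Later work has concentrated on its ideals and on realising it as a corner (see \cite{az, z}, for example).

Here we ask whether the system can still be read off when the generators have been forgotten, and we prove that for the systems of ergodic theory it can. Suppose that a countable subgroup $\Gamma$ of $\R$ acts freely and ergodically by nonsingular transformations of a measure space $M$, and that a countable totally ordered abelian group $\Lambda$ acts freely on a compact Hausdorff space $Y$. Then
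\[
L^\infty(M)\times_\alpha\Gamma^+\cong C(Y)\times_\beta\Lambda^+
\ \Longleftrightarrow\
(L^\infty(M),\Gamma^+,\alpha)\cong(C(Y),\Lambda^+,\beta),
\]
and even a Morita equivalence of the crossed products forces the systems to be isomorphic (Theorem~\ref{conjugacy}). The result is of interest for three reasons.

The first comes from the problem of classifying dynamical systems by operator algebras. The von Neumann crossed products of aperiodic ergodic transformations preserving a probability measure are all isomorphic \cite{dye}. The $C^*$-crossed product of a minimal homeomorphism of the Cantor set sees only its strong orbit equivalence class \cite{gps}, and hence not even its entropy \cite{bh}. To recover a system one has therefore usually kept extra structure, such as a non-selfadjoint subalgebra \cite{arveson, dk}, a diagonal \cite{kumjian, bt} or a gauge action \cite{blrs}. Arveson's theorem in \cite{arveson}, for instance, says that the non-selfadjoint algebra generated by $L^\infty(M)$ and the unitary of an ergodic transformation is a complete conjugacy invariant. Douglas showed that the bare Toeplitz algebra of a subgroup of $\R$ determines the ordered group \cite{d}. We find that with coefficients in $L^\infty(M)$ the bare Toeplitz algebra determines the dynamics as well.

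The second concerns crossed products by groups. Our main tool, Theorem~\ref{rigid}, applies to a large class of \'etale equivalence relations and needs no amenability. It implies that $L^\infty(M)\rtimes_rG$ determines a free action of an arbitrary countable group $G$ up to bounded stable orbit equivalence, among all free actions on compact spaces (Corollary~\ref{groups}). The analogous superrigidity for von Neumann crossed products holds only for special actions of non-amenable groups \cite{pova}. For $G=\Z$ we obtain flip conjugacy (Theorem~\ref{flip}), so that Kolmogorov--Sinai entropy is an invariant of a $C^*$-algebra.

The third is the connection with coarse geometry, where the closest earlier work lies. Building on \cite{sw, bf}, Baudier, Braga, Farah, Khukhro, Vignati and Willett proved that uniform Roe algebras determine their metric spaces up to coarse equivalence \cite{roe}; see also \cite{ww} for the uniqueness of their Cartan subalgebras. Uniform Roe algebras belong to the atomic case of our setting, and we borrow two ideas from that subject. One is that a copy of $\ell^\infty$ is \emph{uniformly} approximable by operators of bounded propagation \cite{bf}. The other is that a vector measure whose range is almost finite-dimensional has atoms \cite{roe}. The proofs there begin by using the compact operators to implement an isomorphism by a unitary. When $M$ is diffuse there are no compact operators to use, and an isomorphism has no evident weak continuity. We obtain uniform approximation from Phillips's lemma instead, and then build the equivalence locally, from pure states. This approach needs a hypothesis on only one of the two algebras.

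Our theorems are about free actions of countable groups, and one of the coefficient algebras must have extremally disconnected spectrum. By \cite{gps, bh}, Theorems~\ref{rigid} and~\ref{flip} fail without the last restriction. For non-invertible endomorphisms we find a complete invariant for Morita equivalence (Corollary~\ref{endos}), but we translate it into conjugacy only for automorphisms.

\smallskip

Section~\ref{prelim} collects background and gives a groupoid model for the partial-isometric crossed product. In \S\ref{approx} we prove the approximation result, and in \S\ref{main} the superrigidity theorem. We apply it to partial-isometric crossed products in \S\ref{piso}, and to crossed products by groups in \S\ref{group}.

\subsection*{Conventions}
The letters $\Gamma$ and $\Lambda$ denote nonzero countable totally ordered abelian groups, written additively. Compact spaces are Hausdorff and nonempty, but need not be metrisable. Measure spaces are standard and $\sigma$-finite. We write $1_U$ for the characteristic function of $U$. A \emph{final segment} of $\Gamma$ is a nonempty subset $P$ such that $P+\Gamma^+\subset P$; examples are $[g,\infty)$, $(g,\infty)$ and $\Gamma$.

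\section{Preliminaries}\label{prelim}

\subsection{Stonean spaces}

A compact space is \emph{Stonean} if the closure of every open set is open. Such a space is totally disconnected, and disjoint open sets in it have disjoint closures. The main example is the spectrum $X$ of $L^\infty(M)$, whose clopen subsets correspond to the measurable subsets of $M$ modulo null sets.

A nonsingular action of a countable group on $M$ induces an action on $X$, and two actions are conjugate modulo null sets if and only if the induced actions are topologically conjugate. The fixed points of a homeomorphism of a Stonean space form a clopen set \cite{frolik}, so an essentially free action on $M$ induces a free action on $X$. We call an action on a Stonean space \emph{ergodic} if there are no nontrivial invariant clopen sets; for $L^\infty(M)$ this has its usual meaning.

\subsection{\'Etale relations}

By an \emph{\'etale relation} on a compact space $Z$ we mean an equivalence relation $\G\subset Z\times Z$ with a $\sigma$-compact, locally compact Hausdorff topology in which it is an \'etale groupoid with unit space $Z$ \cite{renault}. We identify $Z$ with the diagonal, which is open in $\G$. We view an open bisection $\beta$ as the graph $\{(\beta z,z)\}$ of a homeomorphism between open subsets of $Z$.

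For $z\in Z$ with class $[z]$, there is an irreducible representation $\pi_z$ of $C_c(\G)$ on $\ell^2([z])$ with matrix entries
\[
\langle\pi_z(a)\varepsilon_{z_2},\varepsilon_{z_1}\rangle=a(z_1,z_2).
\]
The algebra $C_r^*(\G)$ is the completion of $C_c(\G)$ in these representations. We write $\omega_z$ for the vector state of $\varepsilon_z$; then $z\mapsto\omega_z$ is weak* continuous. For compact $K\subset\G$, let $C_K$ be the space of functions in $C_c(\G)$ with support in $K$. Each $\pi_z(C_K)\varepsilon_z$ is finite-dimensional.

\begin{definition}
An \'etale relation on $Z$ is \emph{marked} if $Z$ is totally disconnected and there is a continuous map $\rho$ from $Z$ to a Stonean space $X$ which is injective on every class. We then let $C(X)$ act through $f\mapsto f\circ\rho\in C(Z)$.
\end{definition}

\begin{lemma}\label{local}
Let $K\subset \G$ be compact.

\textnormal{(a)} Each $z\in Z$ has a neighbourhood $O$ such that $fC_Kf\subset C(Z)$ for all $f\in C(Z)$ supported in $O$.

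\textnormal{(b)} If $\G$ is marked, each $t\in X$ has a clopen neighbourhood $U$ such that $1_UC_K1_U\subset C(Z)$.

\textnormal{(c)} Given $a\in C_r^*(\G)$, $z\in Z$ and $\epsilon>0$, there exists $f\in C(Z)$ such that $0\leq f\leq1$, $f(z)=1$ and $\|faf-\omega_z(a)f^2\|<\epsilon$.
\end{lemma}

\begin{proof}
The set $K\setminus Z$ is compact, so its images in $Z\times Z$ and in $X\times X$ are compact sets which miss the diagonal. This gives (a) and (b). It suffices to prove (c) for $a\in C_K$. Then $faf=f^2a|_Z$ for $f$ as in (a), and $a|_Z$ is continuous.
\end{proof}

\begin{definition}
Let $\G$ and $\H$ be \'etale relations on $Z$ and $W$. A \emph{weak equivalence} from $\G$ to $\H$ is a local homeomorphism $\Phi:Z\to W$ which induces a bijection of $Z/\G$ onto $W/\H$, and for which $\Phi\times\Phi:\G\to\H$ is continuous.
\end{definition}

\begin{lemma}\label{weak}
Let $\Phi$ be a weak equivalence from $\G$ to $\H$. Then $\Phi\times\Phi$ is proper. If $Z$ is totally disconnected, then $\Phi$ restricts to an isomorphism $\G|_{Z_0}\cong\H|_{W_0}$ for some clopen sets $Z_0$ and $W_0$ which meet every class, and $C_r^*(\G)$ is Morita equivalent to $C_r^*(\H)$.
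\end{lemma}

\begin{proof}
The natural map of $\G$ to the pullback $Z\times_W\H\times_WZ$ is a continuous bijection. It intertwines the source maps, which are local homeomorphisms, so it is a homeomorphism. This gives properness.

Now cover $Z$ by clopen sets $N_1,\dots,N_k$ on which $\Phi$ is injective, and put
\[
Z_0=\bigcup_i\Big(N_i\setminus\Phi^{-1}\Big(\bigcup_{j<i}\Phi(N_j)\Big)\Big).
\]
Then $\Phi$ maps $Z_0$ bijectively onto $W_0:=\Phi(Z)$. The reduced algebras of $\G|_{Z_0}$ and $\H|_{W_0}$ are the full corners associated to $1_{Z_0}$ and $1_{W_0}$.
\end{proof}

\subsection{Partial-isometric crossed products}\label{model}

Let $T$ be an action of $\Gamma^+$ by continuous maps of a compact space $X$, and put $\alpha_s(f)=f\circ T_s$. We say that $T$ is \emph{free} if $T_sx\neq x$ for all $s>0$ and $x\in X$.

The algebra $C(X)\times_\alpha\Gamma^+$ is universal for pairs $(\pi,V)$ in which $\pi$ is a unital representation of $C(X)$, $V$ is a representation of $\Gamma^+$ by partial isometries, $\pi(\alpha_s(f))=V_s\pi(f)V_s^*$, and each $V_s^*V_s$ commutes with the range of $\pi$. By \cite[Theorem~4.8]{lr}, the representation $\pi\times V$ is faithful if and only if $\pi$ is faithful on the range of $1-V_s^*V_s$ for every $s>0$.

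A \emph{history} is a function $\xi:P\to X$, defined on a final segment $P$, such that $\xi(g+s)=T_s\xi(g)$ for $g\in P$ and $s\geq0$. Add an isolated point to $X$ to stand for ``undefined''. The histories and the empty function then form a compact subset of a product space, so the space $\tilde Z$ of histories is locally compact. The group $\Gamma$ acts on $\tilde Z$ by $(g\cdot\xi)(h)=\xi(h+g)$, and $Z:=\{\xi:0\in\dom\xi\}$ is compact and open.

If $T$ is free, then every history is injective and $\Gamma$ acts freely on $\tilde Z$. The restriction $\G_T$ of the orbit relation to $Z$ is then an \'etale relation, topologised as a subset of $\Gamma\times Z$. If $X$ is Stonean, then $\G_T$ is marked by $\rho(\xi)=\xi(0)$.

The next result is a version of the corner realisations in \cite{z}; see also \cite{hs}.

\begin{prop}\label{groupoid}
If $T$ is free, then $C(X)\times_\alpha\Gamma^+\cong C_r^*(\G_T)$.
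\end{prop}

\begin{proof}
For $s\geq0$, let $u_s$ be the characteristic function of the bisection $\{(s\cdot\xi,\xi):\xi\in Z\}$, and put $\pi(f)=f\circ\rho$. Then $u$ is an isometric representation, $u_su_s^*\in C(Z)$, and $u_s^*\pi(f)u_s=\pi(\alpha_s(f))$. So $(\pi,u^*)$ is covariant.

The element $u_s\pi(f)u_s^*$ is the function $\xi\mapsto f(\xi(-s))$, taken to be $0$ where $\xi(-s)$ is undefined. These functions generate $C(Z)$, which together with the $u_s$ generates $C_r^*(\G_T)$. So $\pi\times u^*$ is surjective. For $s>0$, the function $\pi(f)(1-u_su_s^*)$ takes the value $f(x)$ at the history on $\Gamma^+$ with $\xi(0)=x$. Hence $\pi\times u^*$ is faithful.
\end{proof}

\section{Uniform approximation}\label{approx}

A \emph{filtration} of a $C^*$-algebra $B$ is an increasing sequence of subspaces $B_n$ with dense union such that $B_nB_n\subset B_{n+1}$. For example, the reduced algebra of an \'etale relation is filtered by the spaces $C_{K_n}$ for a suitable exhaustion $\{K_n\}$ by compact sets.

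For weakly continuous embeddings of $\ell^\infty$ in uniform Roe algebras, the following result was proved in \cite{bf} by a Baire category argument. We need it with no continuity hypothesis.

\begin{prop}\label{uniform}
Suppose $X$ is Stonean, $\{B_n\}$ is a filtration of $B$, and $\theta:C(X)\to B$ is a $*$-homomorphism. For each $\epsilon>0$ there exists $n$ such that $\dist(\theta(1_U),B_n)<\epsilon$ for every clopen $U\subset X$.
\end{prop}

We use Phillips's lemma \cite[Chapter~VII]{diestel}: if $\mu_k$ are uniformly bounded, finitely additive measures on the subsets of $\N$, and $\mu_k(S)\to0$ for every $S\subset\N$, then $\sum_j|\mu_k(\{j\})|\to0$.

\begin{proof}[Proof of Proposition~\ref{uniform}]
Call a clopen set $O$ \emph{small} if there exists $n$ such that $\dist(\theta(1_U),B_n)<\epsilon$ for every clopen $U\subset O$. We claim that every point has a small neighbourhood.

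Suppose that $t$ has none, and put $O_1=X$. Given a clopen neighbourhood $O_k$ of $t$, choose $n\geq k$ with $\dist(\theta(1_{O_k}),B_n)<\epsilon/2$. Then choose a clopen $U\subset O_k$ with $\dist(\theta(1_U),B_n)\geq\epsilon$. Both $\theta(1_U)$ and $\theta(1_{O_k\setminus U})$ are at distance at least $\epsilon/2$ from $B_n$. Let $U_k$ be whichever of $U$ and $O_k\setminus U$ misses $t$, and put $O_{k+1}=O_k\setminus U_k$.

The sets $U_k$ are disjoint. The Hahn--Banach theorem gives functionals $\psi_k$ of norm one such that $\psi_k(B_k)=0$ and $|\psi_k(\theta(1_{U_k}))|\geq\epsilon/2$. For $S\subset\N$, let $U_S$ be the closure of $\bigcup_{j\in S}U_j$. Since $X$ is Stonean, $U_S$ is clopen and $\mu_k(S):=\psi_k(\theta(1_{U_S}))$ is finitely additive in $S$. Since $\psi_k\to0$ weak*, Phillips's lemma gives $\mu_k(\{k\})\to0$. This contradiction proves the claim.

We can therefore partition $X$ into small sets $O_1,\dots,O_r$. Put $p_i=\theta(1_{O_i})$, and choose $n$ which works for all the $O_i$. Increasing $n$, we may find $b_i\in B_n$ so close to $p_i$ that
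\[
\Big\|\sum_i b_ia_ib_i-\sum_i p_ia_ip_i\Big\|<\epsilon\quad\text{whenever all }\|a_i\|\leq1+\epsilon.
\]
Given $U$, choose $a_i\in B_n$ within $\epsilon$ of $\theta(1_{U\cap O_i})$. Because the $p_i$ are orthogonal, $\sum p_ia_ip_i$ is within $\epsilon$ of $\theta(1_U)$. So $\dist(\theta(1_U),B_{n+2})<2\epsilon$, which suffices.
\end{proof}

We also need two elementary ways of finding point masses. The first is a qualitative form of the idea from \cite{roe} mentioned in the introduction.

\begin{lemma}\label{atoms}
Let $\mu$ be a nonzero Radon measure on a compact space $X$.

\textnormal{(a)} If $X$ is totally disconnected and $\{1_U:U\text{ clopen}\}$ is totally bounded in $L^2(\mu)$, then $\mu$ has a point mass.

\textnormal{(b)} Suppose $\mu(X)\geq0.99$, and $\mu(D)\mu(X\setminus D)\leq0.003$ for every $D$ in an algebra of Borel sets which contains a base for the topology. Then some point has mass at least $0.9$.
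\end{lemma}

\begin{proof}
For (a), regularity implies that $\{1_D:D\text{ Borel}\}$ is also totally bounded. A Radon measure without point masses is non-atomic. It therefore admits an infinite sequence of Borel sets whose symmetric differences all have measure $\mu(X)/2$, which contradicts total boundedness.

For (b), note that no set in the algebra has measure in $[0.05,0.9]$. If every point had mass less than $0.9$, then every point would have a neighbourhood in the algebra of measure less than $0.05$. By compactness $X$ would be a finite disjoint union of sets in the algebra of measure less than $0.05$. Some union of these would have measure in $[0.05,0.1]$, which is impossible.
\end{proof}

\section{Superrigidity for marked relations}\label{main}

\begin{thm}\label{rigid}
Let $\G$ be a marked \'etale relation on $Z$, and let $\H$ be any \'etale relation on a compact space $W$. The following are equivalent:

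\textnormal{(a)} $C_r^*(\G)$ and $C_r^*(\H)$ are Morita equivalent;

\textnormal{(b)} there is a weak equivalence from $\G$ to $\H$;

\textnormal{(c)} there is a weak equivalence from $\H$ to $\G$.
\end{thm}

In both (b) and (c) the domain of the weak equivalence is totally disconnected, so Lemma~\ref{weak} gives (a). For the rest of this section we assume (a).

Put $A=C_r^*(\G)$ and $B=C_r^*(\H)$, and let $\rho:Z\to X$ be the marking. Let $L$ be a linking algebra \cite[\S3.2]{rw}. Thus $L$ is unital, and has complementary full projections $p,q$ with $pLp=A$ and $qLq=B$. Because the projections are full, there are finitely many $v_i\in qLp$ such that $\sum v_i^*v_i=p$.

For $z\in Z$, the state $\omega_z(p\,\cdot\,p)$ of $L$ is pure, and we denote its GNS representation by $(\sigma_z,H_z,\varepsilon_z)$. The representation of $A$ on $pH_z$ is $\pi_z$. We define $\sigma_w$ for $w\in W$ in the same way. Write $z\sim w$ if $\sigma_z$ and $\sigma_w$ are equivalent; we then identify $H_z$ with $H_w$. Two points of $Z$ give equivalent representations exactly when they are in the same class, as one sees from the eigenvalues of $C(Z)$, and similarly for $W$. We usually suppress the representations from the notation.

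We shall show that $\sim$ induces a bijection of $Z/\G$ onto $W/\H$, and that it is a union of graphs of local homeomorphisms.

\begin{lemma}\label{bimodule}
Given $v,v'\in qLp$ and $\epsilon>0$, there is a compact set $K\subset\H$ such that $\dist(v1_Uv'^*,C_K)<\epsilon$ for every clopen $U\subset X$.
\end{lemma}

\begin{proof}
The map $f\mapsto(v_ifv_j^*)_{i,j}$ is a $*$-homomorphism of $C(X)$ into a matrix algebra over $B$. So Proposition~\ref{uniform} gives the result for $v=v_i$ and $v'=v_j$. In general,
\[
v1_Uv'^*=\sum_{i,j}(vv_i^*)(v_i1_Uv_j^*)(v_jv'^*),
\]
and the finitely many outer factors can be approximated from $C_c(\H)$.
\end{proof}

\begin{lemma}\label{eigen}
Let $\sigma$ be an irreducible representation of $L$ on $H$.

\textnormal{(a)} If $C(Z)$ has an eigenvector in $pH$ with eigenvalue $z$, then $\sigma$ is equivalent to $\sigma_z$ and the eigenspace is $\C\varepsilon_z$. The same holds for $C(W)$ and $qH$.

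\textnormal{(b)} Every eigenspace of $C(X)$ in $pH$ is an eigenspace of $C(Z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}(c), a unit eigenvector with eigenvalue $z$ has vector state $\omega_z$. This gives (a).

For (b), let $e$ be the projection on a nonzero eigenspace of $C(X)$. Then $e$ commutes with $C(Z)$, and Lemma~\ref{local}(b) shows that $e\sigma(L)e$ lies in the closure of $e\sigma(C(Z))$. Since $\sigma$ is irreducible, $eB(H)e$ is commutative. So $e$ has rank one, and its range is an eigenspace of $C(Z)$.
\end{proof}

\begin{lemma}\label{everyw}
For every $w\in W$ there exists $z\in Z$ with $z\sim w$.
\end{lemma}

\begin{proof}
Since $p$ is full, there exists $v\in qLp$ such that $\xi:=v^*\varepsilon_w\neq0$. We have
\[
1_U\xi=\sum_iv_i^*(v_i1_Uv^*)\varepsilon_w.
\]
By Lemma~\ref{bimodule}, for each $\epsilon>0$ all these vectors lie within $\epsilon$ of one finite-dimensional space, of the form $\sum_iv_i^*C_K\varepsilon_w$. So they form a totally bounded set. By Lemma~\ref{atoms}(a), the spectral measure of $\xi$ for $C(X)$ has a point mass. Thus $C(X)$ has an eigenvector in $pH_w$, and Lemma~\ref{eigen} applies.
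\end{proof}

For a contraction $v\in qLp$, define
\[
m_v(z,w)=\begin{cases}|\langle v\varepsilon_z,\varepsilon_w\rangle|^2&\text{if $z\sim w$}\\0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{eigen}(a), $m_v(z,w)$ is the mass at $w$ of the spectral measure of $v\varepsilon_z$ for $C(W)$. So it is the infimum of $\omega_z(v^*fv)$ over those $f\in C(W)$ which satisfy $0\leq f\leq1$ and equal $1$ near $w$. Hence $m_v$ is upper semicontinuous on $Z\times W$.

All row and column sums of $m_v$ are at most $1$. The closed set $\{m_v\geq0.9\}$ is therefore the graph of a homeomorphism $\phi_v$ from a closed subset of $Z$ onto a closed subset of $W$ (both possibly empty). If $z_0\sim w_0$, then Kadison's transitivity theorem gives a contraction $v\in qLp$ with $m_v(z_0,w_0)=1$. The next result is the main step.

\begin{prop}\label{chart}
If $m_v(z_0,w_0)=1$, then the domain of $\phi_v$ is a neighbourhood of $z_0$, and the range of $\phi_v$ is a neighbourhood of $w_0$.
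\end{prop}

\begin{proof}
Put $\epsilon=0.001$. By Lemmas~\ref{bimodule} and~\ref{local}(a), there exists $f\in C(W)$ such that $0\leq f\leq1$, $f(w_0)=1$, and $u:=fv$ satisfies
\begin{equation}\label{neardiag}
\dist(u1_Uu^*,C(W))<\epsilon\quad\text{for every clopen }U\subset X.
\end{equation}
Note that $m_u\leq m_v$ and $m_u(z_0,w_0)=1$.

First let $z$ be so close to $z_0$ that $\omega_z(u^*u)\geq0.99$. Put $\xi=u\varepsilon_z$, and let $\mu$ be the spectral measure of $\xi$ for $C(W)$. Because $\rho$ is injective on $[z]$, the operators $u1_Uu^*$ converge strongly on $H_z$ to the rank-one operator $\xi\otimes\overline\xi$ as $U$ decreases to $\rho(z)$. If $e$ is the spectral projection of a Borel set $D\subset W$, then \eqref{neardiag} gives
\[
\|(1-e)\xi\|\,\|e\xi\|=\|(1-e)(\xi\otimes\overline\xi)e\|\leq\epsilon.
\]
So $\mu(D)\mu(W\setminus D)\leq\epsilon^2$. By Lemma~\ref{atoms}(b), there exists $w$ with $m_u(z,w)\geq0.9$. Thus $z$ is in the domain of $\phi_v$.

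For the range, use Lemma~\ref{local}(b) to choose a clopen neighbourhood $U_0$ of $\rho(z_0)$ such that $\dist(1_{U_0}u^*u1_{U_0},C(Z))<\epsilon$. The continuous function $w\mapsto\omega_w(u1_{U_0}u^*)$ takes the value $1$ at $w_0$. Let $w$ be a point where it is at least $0.99$, and let $\nu$ be the spectral measure of $1_{U_0}u^*\varepsilon_w$ for $C(X)$.

For clopen $U\subset U_0$, put $U'=U_0\setminus U$, $a=u1_Uu^*$ and $a'=u1_{U'}u^*$. Then
\[
\|aa'\|\leq\|1_Uu^*u1_{U'}\|<\epsilon.
\]
We have $\omega_w(ha')=\omega_w(h)\omega_w(a')$ for all $h\in C(W)$, so \eqref{neardiag} gives
\[
\nu(U)\nu(U')=\omega_w(a)\omega_w(a')\leq|\omega_w(aa')|+2\epsilon<3\epsilon.
\]
By Lemma~\ref{atoms}(b), some point of $U_0$ has $\nu$-mass at least $0.9$. By Lemma~\ref{eigen}, the corresponding eigenspace of $C(X)$ is $\C\varepsilon_z$ for some $z\sim w$. Thus $m_u(z,w)\geq0.9$, and $w$ is in the range of $\phi_v$.
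\end{proof}

\begin{cor}\label{everyz}
For every $z\in Z$ there exists $w\in W$ with $z\sim w$.
\end{cor}

\begin{proof}
The set $Z_1$ of points $z$ with this property is a union of classes, and it is open by Proposition~\ref{chart}. Suppose $z\notin Z_1$. Then $\sigma_z$ vanishes on $C_0(Z_1)$.

Since $q$ is full, $qH_z\neq0$, and we can choose $w$ in the spectrum of the representation of $C(W)$ on $qH_z$. By Lemma~\ref{everyw}, there are $z_1\in Z_1$ and a contraction $v$ with $m_v(z_1,w)=1$. Choose $h\in C_0(Z_1)$ with $h(z_1)=1$, and put $b=vhv^*\in B$. Then $\omega_w(b)=1$ and $\sigma_z(b)=0$.

Lemma~\ref{local}(c) gives $f\in C(W)$ with $f(w)=1$ and $\|fbf-f^2\|<1$. So $\|\sigma_z(f^2)\|<1$, which contradicts the choice of $w$.
\end{proof}

\begin{lemma}\label{germs}
Suppose $(z_0,z_1)\in\G$, and that $z_i$ is interior to the domain of $\phi_i:=\phi_{v'_i}$ for contractions $v'_0,v'_1\in qLp$. Let $\beta\subset\G$ and $\beta'\subset\H$ be open bisections containing $(z_0,z_1)$ and $(\phi_0z_0,\phi_1z_1)$. Then $\phi_0\circ\beta=\beta'\circ\phi_1$ near $z_1$.
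\end{lemma}

\begin{proof}
First let $v,v'$ be any contractions in $qLp$, and let $z$ lie in the domains of both $\phi_v$ and $\phi_{v'}$. If $\phi_v(z)=\phi_{v'}(z)$, then
\[
|\omega_z(v'^*v)|=|\langle v\varepsilon_z,v'\varepsilon_z\rangle|\geq0.9-0.1=0.8.
\]
Otherwise $|\omega_z(v'^*v)|\leq2\sqrt{0.1}<0.7$. Since $\omega_z(v'^*v)$ is continuous in $z$, the set where $\phi_v$ and $\phi_{v'}$ agree is open in the intersection of their domains.

Now choose $u\in C_c(\beta)$ and $u'\in C_c(\beta')$ with values in $[0,1]$ which equal $1$ near the given points. These are contractions, and near $z_1$ we have $\phi_{v'_0u}=\phi_0\circ\beta$ and $\phi_{u'v'_1}=\beta'\circ\phi_1$. These two maps agree at $z_1$, and hence near $z_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Lemma~\ref{everyw} and Corollary~\ref{everyz}, the relation $\sim$ induces a bijection of $Z/\G$ onto $W/\H$. By Proposition~\ref{chart}, whenever $z\sim w$ some $\phi_v$ restricts to a homeomorphism of an open neighbourhood of $z$ onto an open neighbourhood of $w$.

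Since $Z$ is compact and totally disconnected, we can partition it into finitely many clopen sets, each contained in the domain of one of these restrictions. Patching gives a local homeomorphism $\Phi:Z\to W$ with $z\sim\Phi(z)$ for all $z$. Lemma~\ref{germs} says that $\Phi\times\Phi$ maps small bisections of $\G$ continuously into bisections of $\H$. This gives (b).

The ranges of the restrictions cover $W$, so $W$ is totally disconnected too. Patching their inverses gives (c).
\end{proof}

\section{Partial-isometric crossed products}\label{piso}

Proposition~\ref{groupoid} and Theorem~\ref{rigid} immediately give a complete invariant for Morita equivalence.

\begin{cor}\label{endos}
Let $T$ be a free action of $\Gamma^+$ on a Stonean space $X$, and let $S$ be a free action of $\Lambda^+$ on a compact space $Y$, with induced actions $\alpha$ and $\beta$ by endomorphisms. Then $C(X)\times_\alpha\Gamma^+$ is Morita equivalent to $C(Y)\times_\beta\Lambda^+$ if and only if there is a weak equivalence from $\G_S$ to $\G_T$.
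\end{cor}

For the rest of this section, $T$ and $S$ are free actions of the groups $\Gamma$ and $\Lambda$. An \emph{ordered orbit equivalence} is a homeomorphism $h:X\to Y$ such that
\[
h(T_gx)=S_{d(g,x)}h(x)
\]
for a continuous function $d:\Gamma\times X\to\Lambda$ in which each $d(\cdot,x)$ is an isomorphism of ordered sets. By freeness, $d$ is a cocycle.

\begin{thm}\label{ordered}
Suppose $X$ is Stonean. The following are equivalent:

\textnormal{(a)} $C(X)\times_\alpha\Gamma^+$ and $C(Y)\times_\beta\Lambda^+$ are isomorphic;

\textnormal{(b)} they are Morita equivalent;

\textnormal{(c)} there is an ordered orbit equivalence from $T$ to $S$.
\end{thm}

We first fix some notation. Let $\Sigma_\Gamma\subset\{0,1\}^\Gamma$ be the space of final segments. The sets $\Sigma(g):=\{P:g\in P\}$ are compact and open, and they increase with $g$. The histories for $T$ are the functions $g\mapsto T_gx$ on final segments. So in the notation of \S\ref{model},
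\[
\tilde Z=X\times\Sigma_\Gamma,\qquad Z=X\times\Sigma(0),\qquad g\cdot(x,P)=(T_gx,P-g).
\]
We write $\tilde W$ and $W$ for the corresponding spaces for $S$.

If $D\subset\Sigma_\Lambda$ is compact and open, then $1_D$ is a finite sum $\sum_\mu n_\mu1_{\Sigma(\mu)}$. Evaluating shows that
\begin{equation}\label{jumps}
n_\mu=1_D([\mu,\infty))-1_D((\mu,\infty))\quad\text{and}\quad\sum_\mu n_\mu=1_D(\Lambda).
\end{equation}

If (c) holds, then $(x,P)\mapsto(h(x),d(P,x))$ is an isomorphism of $\G_T$ onto $\G_S$, which gives (a). Trivially (a) implies (b). So we assume (b), and prove (c) with the help of three lemmas. The first puts the weak equivalence in a standard form.

\begin{lemma}\label{normal}
There is a local homeomorphism $\Psi:\tilde W\to\tilde Z$ of the form
\[
\Psi(y,Q)=(\psi(y),F_y(Q))
\]
which restricts to a weak equivalence from $\G_S$ to $\G_T$. There is a continuous cocycle $c:\Lambda\times Y\to\Gamma$ such that
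\begin{equation}\label{equiv}
\psi(S_\lambda y)=T_{c(\lambda,y)}\psi(y)\quad\text{and}\quad F_{S_\lambda y}(Q-\lambda)=F_y(Q)-c(\lambda,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_0:W\to Z$ be a weak equivalence, as in Corollary~\ref{endos}. Filter $C(W)$ by the subalgebras generated by $C(Y)$ and finitely many of the $1_{\Sigma(\lambda)}$, $\lambda\leq0$. Apply Proposition~\ref{uniform} with $\epsilon=1/2$ to the homomorphism $f\mapsto f\circ\rho\circ\Psi_0$. It shows that $\rho(\Psi_0(y,Q))$ depends only on $y$ and on the intersection of $Q$ with a fixed finite set. So there exists $\lambda_0\leq0$ such that
\[
\rho(\Psi_0(y,Q))=\psi(y):=\rho(\Psi_0(y,\Lambda))\quad\text{whenever }\lambda_0\in Q.
\]
Restricting $\Psi_0\times\Psi_0$ to the points over $Y\times\{\Lambda\}$ gives a continuous cocycle $c$ satisfying the first equation in \eqref{equiv}.

For $(y,Q)\in\tilde W$, choose $\lambda$ with $\lambda+\lambda_0\in Q$, and put
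\[
\Psi(y,Q)=(-c(\lambda,y))\cdot\Psi_0(S_\lambda y,Q-\lambda).
\]
This point has first coordinate $\psi(y)$, and its orbit does not depend on $\lambda$. Since $T$ is free, the point itself does not depend on $\lambda$, and the second equation in \eqref{equiv} holds. The map $\Psi$ is a local homeomorphism, and induces the same bijection on orbits as $\Psi_0$.

Finally, $\Psi(W)$ is compact, so it lies in some $X\times\Sigma(g_0)$. Replacing $\Psi$ by $g_0\cdot\Psi$ makes $\Psi(W)\subset Z$, and preserves \eqref{equiv}.
\end{proof}

We record two consequences. Because $\Psi\times\Psi$ is proper (Lemma~\ref{weak}),
\begin{equation}\label{proper}
\{\lambda:c(\lambda,y)\in E'\text{ for some }y\}\text{ is finite for every finite }E'\subset\Gamma.
\end{equation}
Because $\Psi(W)$ is open and meets every orbit, there is a finite set $E\subset\Gamma$ with $Z\subset E\cdot\Psi(W)$. Then for all $y$ and $Q$,
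\begin{equation}\label{coarse}
c(Q,y)\subset F_y(Q)\subset c(Q,y)+E.
\end{equation}
Indeed, if $\lambda\in Q$ then $\lambda\cdot(y,Q)\in W$, and \eqref{equiv} gives $c(\lambda,y)\in F_y(Q)$. If $g\in F_y(Q)$, then $g\cdot\Psi(y,Q)$ lies in $Z$. So it equals $e\cdot\Psi(\lambda\cdot(y,Q))$ for some $e\in E$ and $\lambda\in Q$, and then $g=c(\lambda,y)+e$.

\begin{lemma}\label{fibres}
The map $\psi$ is a local homeomorphism which induces a bijection of $Y/\Lambda$ onto $X/\Gamma$. Each $F_y$ is a homeomorphism of $\Sigma_\Lambda$ onto $\Sigma_\Gamma$, and $F_y(\Lambda)=\Gamma$. For each $g\in\Gamma$, the set $\{(y,Q):g\in F_y(Q)\}$ is compact and open.
\end{lemma}

\begin{proof}
Suppose $F_y(\Lambda)\neq\Gamma$. Then $F_y(\Lambda)$ is bounded below, so $F_y(\Lambda)+g\subset F_y(\Lambda^+)$ for some $g$. By \eqref{coarse},
\[
c(\Lambda,y)+g\subset c(\Lambda^+,y)+E.
\]
The cocycle identity and \eqref{proper} then give $\Lambda\subset\Lambda^++E''$ for some finite $E''$, which is impossible. Thus $F_y(\Lambda)=\Gamma$.

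If $F_y(Q)=F_y(Q')$, then $(y,Q)$ and $(y,Q')$ lie in one orbit, and $Q=Q'$ because $S$ is free. So $F_y$ is injective. It follows that $\Psi^{-1}(X\times\{\Gamma\})=Y\times\{\Lambda\}$, which gives the assertions about $\psi$.

Given $P\in\Sigma_\Gamma$, the point $(\psi(y),P)$ lies in the orbit of some $\Psi(y',Q)$. Then $y'$ is in the orbit of $y$, so we may take $y'=y$, and freeness gives $F_y(Q)=P$. Thus $F_y$ is onto.

The set $\{(y,Q):g\in F_y(Q)\}$ is clopen. By \eqref{coarse} and \eqref{proper}, it is contained in some $Y\times\Sigma(\lambda)$, so it is compact. Hence the continuous bijection $F_y$ is proper, and is a homeomorphism.
\end{proof}

Put $D_g^y=F_y^{-1}(\Sigma(g))$. Write its characteristic function as $\sum_\mu n_\mu(g,y)1_{\Sigma(\mu)}$, and define
\[
b_y(g)=\sum_\mu n_\mu(g,y)\,\mu\in\Lambda.
\]
By Lemma~\ref{fibres}, for fixed $g$ the coefficients are locally constant in $y$, and vanish for $\mu$ outside a finite set independent of $y$. By \eqref{jumps}, they have sum $1$. Equation \eqref{equiv} gives
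\[
n_{\mu-\lambda}(g-c(\lambda,y),S_\lambda y)=n_\mu(g,y),
\]
and hence
\begin{equation}\label{bequiv}
b_{S_\lambda y}(g-c(\lambda,y))=b_y(g)-\lambda.
\end{equation}

\begin{lemma}\label{order}
Each $b_y:\Gamma\to\Lambda$ is an isomorphism of ordered sets.
\end{lemma}

\begin{proof}
We fix $y$ and drop it from the notation where we can. By \eqref{jumps}, $n_\mu(g)\neq0$ exactly when $g$ belongs to
\[
J_\mu:=F([\mu,\infty))\mathbin{\triangle}F((\mu,\infty)).
\]
This is an interval in $\Gamma$, and it is nonempty because $F$ is injective.

We claim that $J_\mu$ is finite. By \eqref{coarse} with $Q=\Lambda$, every $g$ has the form $c(\lambda,y)+e$ with $e\in E$. If $g\in J_\mu$, then $n_{\mu-\lambda}(e,S_\lambda y)\neq0$. This confines $\lambda$, and hence $g$, to a finite set.

Suppose first that $\Gamma$ has no least positive element. Then $J_\mu$ is a single point $k(\mu)$, and $F$ maps the pair $\{[\mu,\infty),(\mu,\infty)\}$ onto the pair $\{[k(\mu),\infty),(k(\mu),\infty)\}$. Since $F$ is injective, so is $k$. Thus for each $g$ at most one $n_\mu(g)$ is nonzero. These numbers have sum $1$, so $k$ is bijective, $b=k^{-1}$, and $D_g=\Sigma(b(g))$. The sets $D_g$ increase with $g$, so $b$ preserves order.

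Now suppose that $\Gamma$ has a least positive element $\delta$. The isolated points of $\Sigma_\Gamma$ are the segments $[g,\infty)$. The space of final segments of a densely ordered group has no isolated points. Since $F$ is a homeomorphism, $\Lambda$ has a least positive element $\delta'$, and
\[
F([\mu,\infty))=[k(\mu),\infty)
\]
for a bijection $k:\Lambda\to\Gamma$. Because each $J_\mu$ is finite, $k$ maps each coset of $\Z\delta'$ into a coset of $\Z\delta$.

Compactify both spaces of segments by adding the empty set. The segments $[\mu,\infty)$ with $\mu$ in one coset have exactly two accumulation points, namely their union and their intersection. Two different cosets together give at least three. Since $F$ extends to a homeomorphism of the compactifications, $k$ induces a bijection of the cosets.

It follows that all $\mu$ with $n_\mu(g)\neq0$ lie in the single coset $k^{-1}(g+\Z\delta)$. So $b(g)$ lies in this coset too, and $D_g\mathbin{\triangle}\Sigma(b(g))$ is finite. The set $D_g\setminus D_{g-\delta}$ consists of one isolated point, and so has the form $\Sigma(\mu)\setminus\Sigma(\mu-\delta')$. Hence $b(g)-b(g-\delta)=\delta'$. Thus $b$ is a bijection which preserves order on each coset.

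Finally, suppose $g<g'$ lie in different cosets. Then $D_g\subset D_{g'}$ implies that $\Sigma(b(g))\setminus\Sigma(b(g'))$ is finite. Since $b(g)$ and $b(g')$ lie in different cosets, this forces $b(g)<b(g')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ordered}]
Define $h:X\to Y$ by
\[
h(T_g\psi(y))=S_{b_y(g)}y.
\]
Lemma~\ref{fibres} and \eqref{bequiv} show that $h$ is well defined on all of $X$. It maps the orbit of $\psi(y)$ bijectively onto the orbit of $y$, so it is a bijection. It is continuous because $\psi$ is a local homeomorphism and $b_y(g)$ is locally constant in $y$.

For $x=T_{g'}\psi(y)$ we have $h(T_gx)=S_{d(g,x)}h(x)$, where
\[
d(g,x)=b_y(g+g')-b_y(g').
\]
This is locally constant in $x$, and Lemma~\ref{order} shows that it is an order isomorphism in $g$.
\end{proof}

When $\Gamma$ is Archimedean, ordered orbit equivalence reduces to conjugacy. The following theorem applies in particular when $C(X)=L^\infty(M)$.

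\begin{thm}\label{conjugacy}
Suppose $\Gamma$ is a subgroup of $\R$ acting freely and ergodically on a Stonean space $X$, and $\Lambda$ acts freely on a compact space $Y$. The following are equivalent:

\textnormal{(a)} $C(X)\times_\alpha\Gamma^+$ and $C(Y)\times_\beta\Lambda^+$ are isomorphic;

\textnormal{(b)} they are Morita equivalent;

\textnormal{(c)} there are an isomorphism of ordered groups $\iota:\Gamma\to\Lambda$ and a homeomorphism $h:X\to Y$ such that $h\circ T_g=S_{\iota(g)}\circ h$ for all $g\in\Gamma$.
\end{thm}

\begin{proof}
By Theorem~\ref{ordered}, it suffices to show that the cocycle $d$ of an ordered orbit equivalence does not depend on $x$. It is then a homomorphism $\iota$. This is clear if $\Gamma$ is cyclic, so suppose that $\Gamma$ is dense in $\R$.

Let $\lambda>0$. The open sets $\{x:d(g,x)=\lambda\}$ for $g>0$ cover $X$. By compactness there exists $g_0>0$ such that $d(g_0,x)\leq\lambda$ for all $x$. Then $d(ng_0,x)\leq n\lambda$ for all $n\in\N$. Since the elements $ng_0$ are cofinal in $\Gamma$, the elements $n\lambda$ are cofinal in $\Lambda$. So $\Lambda$ is Archimedean and densely ordered, and we may take it to be a dense subgroup of $\R$.

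Now $d(\cdot,x)$ extends to an increasing homeomorphism $H$ of $\R$. For $g,t\in\Gamma$,
\[
H(t+g)-H(t)=d(g,T_tx).
\]
For fixed $g$, the right-hand side takes finitely many values, and the left-hand side is a continuous function of $t\in\R$. So both sides are constant in $t$. Thus $d(\cdot,x)$ is additive, and $d(g,x)=r(x)g$ for a locally constant invariant function $r$. By ergodicity, $r$ is constant.
\end{proof}

\section{Crossed products by groups}\label{group}

If a countable group $G$ acts freely on a compact space $X$, then its orbit relation is an \'etale relation with reduced algebra $C(X)\rtimes_rG$. If $X$ is Stonean, the relation is marked by the identity map. So Theorem~\ref{rigid} and Lemma~\ref{weak} give:

\begin{cor}\label{groups}
Let $G$ and $H$ be countable groups acting freely on a Stonean space $X$ and a compact space $Y$. Then $C(X)\rtimes_rG$ is Morita equivalent to $C(Y)\rtimes_rH$ if and only if there are clopen sets $X_0\subset X$ and $Y_0\subset Y$, each meeting every orbit, on which the orbit relations restrict to isomorphic \'etale relations.
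\end{cor}

When $C(X)=L^\infty(M)$ and $C(Y)=L^\infty(N)$, this condition is \emph{bounded stable orbit equivalence}. That is, there are measurable sets $M_0$ and $N_0$, finitely many translates of which cover $M$ and $N$, and a nonsingular isomorphism of $M_0$ onto $N_0$ which preserves orbits, such that both orbit cocycles take finitely many values at each group element.

Theorem~\ref{rigid} also applies to the coarse groupoid of a uniformly locally finite metric space \cite{sty}, whose unit space is a Stone--\v Cech compactification. When both relations are of this kind, it recovers the theorem of \cite{roe}.

For a single transformation, an isomorphism of the crossed products tells us more.

\begin{thm}\label{flip}
Suppose $T$ generates a free ergodic action of $\Z$ on a Stonean space $X$, and $S$ generates a free action of $\Z$ on a compact space $Y$. Then $C(X)\rtimes_T\Z\cong C(Y)\rtimes_S\Z$ if and only if $T$ is conjugate to $S$ or to $S^{-1}$.
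\end{thm}

\begin{proof}
Only one direction needs proof. Identify the two algebras with one algebra $B$, and take $L=M_2(B)$ in \S\ref{main}. Then $p$ and $q$ are equivalent projections. By Theorem~\ref{rigid}, $Y$ is locally homeomorphic to $X$, and hence is Stonean. So Lemma~\ref{bimodule} also holds with $p$ and $q$ interchanged.

Suppose $m_v(x_0,y_0)=1$. We claim that $1_N$ is equivalent to $1_{\phi_v(N)}$ in $L$ for every clopen set $N$ in a sufficiently small neighbourhood of $x_0$. Put $u=1_{\phi_v(N)}v1_N$. By Lemmas~\ref{bimodule} and~\ref{local}(a), we can choose the neighbourhood so that $u^*u$ is always within $0.1$ of $C(N)$, and $uu^*$ is always within $0.1$ of $C(\phi_v(N))$. For $x\in N$ we have
\[
1\geq\omega_x(u^*u)\geq m_v(x,\phi_v(x))\geq0.9.
\]
So $\|u^*u-1_N\|\leq0.3$, and similarly $\|uu^*-1_{\phi_v(N)}\|\leq0.3$. The claim follows by polar decomposition.

We may therefore build the weak equivalence $\Phi:X\to Y$ from a clopen partition $N_1,\dots,N_k$ such that $\Phi$ is injective on each $N_i$ and $1_{N_i}$ is equivalent to $1_{\Phi(N_i)}$. The function
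\[
m(y):=|\Phi^{-1}(y)|=\sum_i1_{\Phi(N_i)}(y)
\]
then has the same class as $1$ in $K_0(B)$. By the Pimsner--Voiculescu sequence \cite{pv}, there exists $b\in C(Y,\Z)$ with $m=1+b\circ S-b$.

For $x\in N_i$, let $j(x)$ be the number of $i'<i$ with $\Phi(x)\in\Phi(N_{i'})$, and put
\[
h(x)=S^{b(\Phi(x))+j(x)}\Phi(x).
\]
Then $h$ maps $\Phi^{-1}(S^ny)$ bijectively onto
\[
\{S^ly:n+b(S^ny)\leq l<n+1+b(S^{n+1}y)\}.
\]
As $n$ varies, these sets partition the orbit of $y$. So $h$ is a homeomorphism, and $h(T^nx)=S^{d(n,x)}h(x)$ for a continuous cocycle $d$ such that each $d(\cdot,x)$ is a bijection of $\Z$.

We finish with an argument of Boyle and Tomiyama \cite{bt}. By compactness, the maps $d(\cdot,x)$ and their inverses are Lipschitz with a common constant $C$. So $d(n,x)$ has one sign for all $n>C^2$, and the opposite sign for all $n<-C^2$. The first of these signs is a locally constant invariant function of $x$, and so is constant. Replacing $S$ by $S^{-1}$ if necessary, we may assume it is positive. Then
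\[
e(x):=|\{n<0:d(n,x)\geq0\}|-|\{n\geq0:d(n,x)<0\}|
\]
is finite and locally constant, and $e(Tx)=e(x)+1-d(1,x)$. So $x\mapsto S^{e(x)}h(x)$ is continuous and intertwines $T$ and $S$. It induces the same bijection on orbits as $h$, and the actions are free, so it is a conjugacy.
\end{proof}

\begin{example}
Let $T$ and $S$ be aperiodic ergodic automorphisms of probability spaces $M$ and $N$. A nonsingular conjugacy between them preserves the measures, because its Radon--Nikodym derivative is invariant. So $L^\infty(M)\times_T\N$ and $L^\infty(N)\times_S\N$ are isomorphic exactly when $T$ and $S$ are isomorphic in the sense of ergodic theory. The $C^*$-algebras $L^\infty(M)\rtimes_T\Z$ and $L^\infty(N)\rtimes_S\Z$ are isomorphic exactly when $T$ is isomorphic to $S$ or to $S^{-1}$. By Ornstein's theorem \cite{ornstein}, for Bernoulli shifts either isomorphism holds if and only if the entropies agree, although all the corresponding von Neumann crossed products are the hyperfinite $\mathrm{II}_1$ factor.
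\end{example}

\end{document}
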